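\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ln}{\operatorname{Ln}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{A criterion of quasi-infinite divisibility for arbitrary multivariate
probability laws and the range of the Cram\'er--Wold device}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the quasi-infinitely divisible laws among all probability laws on $\R^d$. A law with characteristic function $f$ has this property if and only if $f(t)^2$ and $f(t+\tau)f(t-\tau)$ divide each other as Fourier--Stieltjes transforms for every $\tau$, and the argument of $f$ has less than cubic growth. No part of this condition can be omitted. For laws with point singularities the criterion becomes explicit, and it contains the criterion of Alexeev and Khartov for discrete laws. The Cram\'er--Wold device for quasi-infinite divisibility is proved for laws of packing dimension zero, and it is shown to fail in arbitrarily small positive dimension.
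\end{abstract}

\section{Introduction}

Throughout, $F$ is a distribution function on $\R^d$ and
\[
f(t)=\int_{\R^d}e^{i\ip tx}\,dF(x),\qquad t\in\R^d,
\]
is its characteristic function. One calls $F$ \emph{quasi-infinitely divisible} when $F*F_2=F_1$ for some infinitely divisible $F_1$ and $F_2$ (see \cite{LPS} for $d=1$ and \cite{BKL} for all $d$). Dividing one L\'evy representation by another, we see that this is equivalent to
\begin{equation}\label{LK}
f(t)=\exp\bigl\{i\ip t\gamma-\tfrac12\ip t{Qt}+L_\nu(t)\bigr\},\qquad
L_\nu(t):=\int\Bigl(e^{i\ip tx}-1-\tfrac{i\ip tx}{1+\|x\|^2}\Bigr)\nu(dx),
\end{equation}
where $\gamma\in\R^d$, $Q$ is a real symmetric matrix, and $\nu$ is a real Radon measure on $\R^d\setminus\{0\}$ whose variation satisfies
\begin{equation}\label{levy}
\int\min\{1,\|x\|^2\}\,|\nu|(dx)<\infty .
\end{equation}

For $c\in\R^d$ let $F_c$ be the distribution function of $\ip c\xi$, where $\xi$ is distributed according to $F$. Its characteristic function is $f_c(s)=f(sc)$. Alexeev and Khartov \cite{AK} proved the next two theorems, which extend results of Berger and Lindner \cite{BL1} for laws on $\Z^d$.

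\begin{Theorem}\label{AK1}
A discrete $F$ is quasi-infinitely divisible if and only if $\inf_{t\in\R^d}|f(t)|>0$. In this case $Q=0$, and $\nu$ is discrete and finite.
\end{Theorem}

\begin{Theorem}\label{AK2}
A discrete $F$ is $($quasi-$)$infinitely divisible if and only if every $F_c$, $c\in\R^d$, is so.
\end{Theorem}

On the real line, the criterion of Theorem~\ref{AK1} remains true if an absolutely continuous part is added to the discrete one (Berger and Kutlu \cite{BK}). A singular part may be added too if it is dominated by the discrete part, and this proviso cannot be dropped (Khartov \cite{K3}). The necessity holds for every univariate law with an atom \cite{K4}. In any dimension, a law that is invertible under convolution is quasi-infinitely divisible. This was shown by Berger and Lindner \cite{BL2} on the basis of Taylor's work \cite{Taylor}.

All these results concern laws with an atom. The condition $\inf|f|>0$ cannot reach further, since by Wiener's theorem it forces an atom. Criteria for general univariate laws were proposed by Khartov \cite{K2}. To our knowledge, they work with the logarithm of $f$ or with limits of its differences.

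The aim of this paper is a criterion that holds for every law on $\R^d$. It is based on the quotient
\begin{equation}\label{R}
R_\tau(t):=\frac{f(t+\tau)f(t-\tau)}{f(t)^2},
\end{equation}
whose boundedness was used as a necessary condition in \cite{K1} and \cite{AK}. We derive from it an explicit extension of the criterion of Theorem~\ref{AK1} to a class that includes absolutely continuous laws. We also find the exact range of dimensions of the law in which the quasi-infinitely divisible part of Theorem~\ref{AK2} is true. Section~2 states these results, Section~3 collects the tools, and Section~4 contains the proofs.

\section{Main results}

Let $\B$ be the Banach algebra of the transforms $\hat\rho(t)=\int e^{i\ip tx}\rho(dx)$ of finite complex measures $\rho$ on $\R^d$, normed by the total variation of $\rho$. We say that $g_1$ \emph{divides} $g_2$ if $g_2=g_1g$ with $g\in\B$. We call $\tau\in\R^d$ \emph{admissible} for $f$ if the functions $f(t)^2$ and $f(t+\tau)f(t-\tau)$ of the variable $t$ divide each other.

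Admissibility can be expressed directly through the law. Let $\xi_1,\xi_2$ be independent with distribution function $F$. Then $\tau$ is admissible if and only if each of the two quantities
\begin{equation}\label{prob}
\sup_{x\in\R^d}\bigl|\mathbb E\,\varphi(x+\xi_1+\xi_2)\bigr|,\qquad
\sup_{x\in\R^d}\bigl|\mathbb E\,\varphi(x+\xi_1+\xi_2)\cos\ip\tau{\xi_1-\xi_2}\bigr|
\end{equation}
is at most a constant times the other, for all continuous $\varphi$ vanishing at infinity.

We will see that $f$ has no zeros once the admissible vectors cover a set of positive Lebesgue measure. Then $\Ln f$ denotes the continuous logarithm with $\Ln f(0)=0$, and $\Arg f$ is its imaginary part.

\begin{Theorem}\label{main}
For an arbitrary distribution function $F$ on $\R^d$ the following statements are equivalent:
\begin{enumerate}
\item[$(a)$] $F$ is quasi-infinitely divisible;
\item[$(b)$] every $\tau\in\R^d$ is admissible for $f$ and satisfies $\Arg f(s\tau)=o(s^3)$ as $s\to\infty$;
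\item[$(c)$] both properties in $(b)$ hold for all $\tau$ from some set of positive Lebesgue measure.
\end{enumerate}
\end{Theorem}

No continuity or uniformity in $\tau$ is assumed, and $R_\tau$ is not assumed to have a logarithm in $\B$. The condition on the argument is automatic for symmetric laws. It is also automatic for laws with bounded support: then $s\mapsto\operatorname{Re}f(s\tau)$ is a non-zero entire function of exponential type, it has $O(s)$ zeros in $[0,s]$, and so $\Arg f(s\tau)=O(s)$.

In general, neither the condition on the argument nor either of the two divisibility relations can be omitted. Moreover, no criterion in terms of $|f|$ alone exists.

\begin{Theorem}\label{sharp}
Each of the following properties is possessed by some law on $\R$ that is not quasi-infinitely divisible:
\begin{enumerate}
\item[$1)$] every $\tau$ is admissible;
\item[$2)$] $f>0$, $\ln f(t)=O(t^2)$ at infinity, and $R_\tau\in\B$ for every $\tau$;
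\item[$3)$] $f>0$, $\ln f(t)=O(t^2)$ at infinity, and $1/R_\tau\in\B$ for every $\tau$;
\item[$4)$] $|f|$ is an infinitely divisible characteristic function and $\Arg f$ is bounded.
\end{enumerate}
\end{Theorem}

In the last case all $R_\tau$ and $1/R_\tau$ are bounded, so pointwise bounds cannot replace membership in $\B$. This case is akin to Khartov's example of a quasi-infinitely divisible convolution with a factor outside the class \cite{K5}.

For representations without Gaussian and compensating terms, a single condition is enough.

\begin{Theorem}\label{first}
For an arbitrary $F$, the function $f$ divides $f(\,\cdot+\tau)$ for every $\tau\in\R^d$ if and only if
\begin{equation}\label{BV}
f(t)=\exp\Bigl\{i\ip t\gamma+\int\bigl(e^{i\ip tx}-1\bigr)\nu(dx)\Bigr\}
\end{equation}
with $\gamma\in\R^d$ and a real $\nu$ such that $\int\min\{1,\|x\|\}\,|\nu|(dx)<\infty$. Every such $F$ is quasi-infinitely divisible.
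\end{Theorem}

We next make the criterion explicit for laws whose strongest singularities sit at countably many points. Let $\Sph$ be the unit sphere, and suppose that
\begin{equation}\label{asym}
f(t)=\|t\|^{-\alpha}\Bigl(\sum_k a_k\bigl(\tfrac t{\|t\|}\bigr)e^{i\ip t{x_k}}+\|t\|^{-\e}r(t)\Bigr),\qquad\|t\|\geqslant1 .
\end{equation}
Here $\alpha\geqslant0$, $\e>0$, $r\in\B$, the points $x_k\in\R^d$ are distinct, the functions $a_k\in C^\infty(\Sph)$ have no common zero, and $\sum_k\max|a_k|<\infty$. The function $a_k$ describes the shape of the singularity at $x_k$.

\begin{Theorem}\label{explicit}
Under \eqref{asym}, $F$ is quasi-infinitely divisible if and only if
\begin{equation}\label{sep}
\inf_{t\in\R^d}(1+\|t\|)^{\alpha}|f(t)|>0
\end{equation}
and all $a_k$ are constant multiples of one function.
\end{Theorem}

For a discrete law we have $\alpha=0$, $r=0$, and the $a_k$ are the masses of the atoms. So we recover the criterion of Theorem~\ref{AK1}. For $\alpha>0$ the second condition matters. For instance, let $0<p<1$ and
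\[
f(t)=p(1-it)^{-\alpha}+(1-p)e^{it}(1+it)^{-\alpha},
\]
which is a mixture of a gamma law and a mirror image of it. Here $a_1(\pm1)=pe^{\pm i\pi\alpha/2}$ and $a_2(\pm1)=(1-p)e^{\mp i\pi\alpha/2}$. Hence this law is quasi-infinitely divisible exactly when $p\ne1/2$ and $\alpha$ is an integer.

We now turn to the Cram\'er--Wold device. For the notions of dimension see \cite{Mattila}.

\begin{Theorem}\label{CW}
Let $d\geqslant2$.
\begin{enumerate}
\item[$(a)$] Let $F$ be concentrated on a Borel set of packing dimension zero. If $F_c$ is quasi-infinitely divisible for all $c$ from a set of positive Lebesgue measure, then so is $F$. Conversely, if $F$ is quasi-infinitely divisible, then so is every $F_c$.
\item[$(b)$] For every $\e>0$ there is an $F$ that is not quasi-infinitely divisible, although every $F_c$ is, and whose support is a compact set of packing dimension less than $\e$ and of Hausdorff dimension zero.
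\end{enumerate}
\end{Theorem}

Countable sets have packing dimension zero, so $(a)$ contains the quasi-infinitely divisible part of Theorem~\ref{AK2}. It also applies to laws without atoms.

\section{Tools}

The one deep result that we use is due to Taylor \cite{Taylor} for $d=1$ and to Berger and Lindner \cite[Theorem~2.4]{BL2} for all $d$. The proof in \cite{BL2} relies on \cite{AK}, so we do not claim an independent proof of Theorem~\ref{AK1}. For $u\in\Sph$ let $\eta_u$ be the image of the measure $r^{-1}e^{-r}dr$ on $(0,\infty)$ under $r\mapsto ru$.

\begin{Theorem}\label{TBL}
Every invertible element $g$ of $\B$ has the form
\[
g(t)=g(0)\exp\Bigl\{i\ip t\gamma+\int\bigl(e^{i\ip tx}-1\bigr)\sigma(dx)\Bigr\},\qquad
\sigma=\sigma^0+\sum_{u\in\Sph}m(u)\eta_u,
\]
where $\gamma\in\R^d$, $\sigma^0$ is a finite complex measure on $\R^d\setminus\{0\}$, and the $m(u)$ are integers, only finitely many of them non-zero.
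\end{Theorem}

Theorem~\ref{main} will follow from a statement in which positive definiteness plays no role. In it, $\ip\cdot\cdot$ is extended bilinearly to $\CC^d$.

\begin{Theorem}\label{general}
Let $h\colon\R^d\to\CC$ be continuous, with $h(0)=1$. The following statements are equivalent:
\begin{enumerate}
\item[$(i)$] all $\tau$ from some set of positive Lebesgue measure are admissible for $h$;
\item[$(ii)$] all $\tau\in\R^d$ are admissible for $h$;
\item[$(iii)$] $h(t)=\exp\bigl\{iC(t)+i\ip t\gamma-\frac12\ip t{Qt}+L_\nu(t)\bigr\}$, where $C$ is a real cubic form, $\gamma\in\CC^d$, $Q$ is a complex symmetric matrix, and $\nu$ is a complex Radon measure on $\R^d\setminus\{0\}$ satisfying \eqref{levy}.
\end{enumerate}
\end{Theorem}

This is a multiplicative relative of de Bruijn's difference property \cite{dB}.

We also need three standard facts. Let $\A\subset\B$ be the ideal of transforms of absolutely continuous measures.

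\medskip
\textbf{(A)} An element $g\in\B$ is invertible if and only if $\chi(g)\ne0$ for every non-zero multiplicative linear functional $\chi$ on $\B$. Each such $\chi$ has norm one, and it either is the evaluation at a point of $\R^d$ or vanishes on $\A$. If $g$ is the transform of a discrete measure, then $\chi(g)$ lies in the closure of $g(\R^d)$, by Kronecker's theorem. See \cite{Rudin}.

\medskip
\textbf{(B)} If $K_n$ are cubes with sides tending to infinity, then the mean value of $\hat\rho(t)e^{-i\ip tx}$ over $K_n$ tends to $\rho(\{x\})$, wherever the cubes lie. This follows from Fubini's theorem and dominated convergence.

\medskip
\textbf{(C)} If $g$ is smooth, $\e>0$, and $\partial^\beta g(t)=O\bigl((1+\|t\|)^{-\e-|\beta|}\bigr)$ for every multi-index $\beta$, then $g\in\A$. Indeed, the norm of $\B$ is invariant under dilations, so the $j$-th term of a smooth dyadic decomposition of $g$ has norm $O(2^{-j\e})$.

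\section{Proofs}

We use the notation
\[
D_\tau\psi(t):=\psi(t+\tau)+\psi(t-\tau)-2\psi(t),\qquad k_\tau(x):=2(\cos\ip\tau x-1).
\]
The operator $D_\tau$ annihilates affine functions and multiplies $e^{i\ip tx}$ by $k_\tau(x)$. Under \eqref{levy} the measure $k_\tau\nu$ is finite, and
\begin{equation}\label{DL}
D_\tau L_\nu=\widehat{k_\tau\nu},\qquad L_\nu(t)=o(\|t\|^2)\quad\text{as }\|t\|\to\infty .
\end{equation}
The second relation follows by dominated convergence.

\medskip
\textbf{Proof of Theorem \ref{general}.}
Assume $(iii)$. Applying $D_\tau$ to the exponent gives
\[
iD_\tau C(t)-\ip\tau{Q\tau}+\widehat{k_\tau\nu}(t),
\]
and $D_\tau C$ is a real linear form in $t$. The exponential of this sum is invertible in $\B$, which proves $(ii)$. Clearly $(ii)$ implies $(i)$. Now assume $(i)$ with a set $E$ of positive measure. We derive $(iii)$ in five steps.

\textbf{1)} If $h(t)\ne0$ and $\tau\in E$, then $h(t\pm\tau)\ne0$. By the Steinhaus theorem $E-E$ is a neighbourhood of zero, so $E$ generates the group $\R^d$. As $h(0)=1$, the function $h$ has no zeros. Put $\psi:=\Ln h$. For $\tau\in E$ the function $\exp(D_\tau\psi)$ is invertible in $\B$. Two continuous logarithms of it differ by a constant, so Theorem~\ref{TBL} gives
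\begin{equation}\label{Dpsi}
D_\tau\psi(t)=b_\tau+i\ip t{\gamma_\tau}+\int\bigl(e^{i\ip tx}-1\bigr)\sigma_\tau(dx),\qquad
\sigma_\tau=\sigma^0_\tau+\sum_um_\tau(u)\eta_u,
\end{equation}
with $b_\tau\in\CC$ and $\gamma_\tau\in\R^d$.

\textbf{2)} Let $s,\tau\in E$. By \eqref{Dpsi}, $D_sD_\tau\psi$ is the transform of the finite measure $k_s\sigma_\tau$. The operators $D_s$ and $D_\tau$ commute, hence
\begin{equation}\label{comm}
k_s\sigma_\tau=k_\tau\sigma_s .
\end{equation}
For $x\ne0$ the set $\{s:k_s(x)=0\}$ has measure zero. Therefore the open sets $U_s:=\{x:k_s(x)\ne0\}$, $s\in E$, cover $\R^d\setminus\{0\}$. By \eqref{comm}, the Radon measures $\sigma_s/k_s$ on the sets $U_s$ agree on intersections. They define one complex Radon measure $\nu$ on $\R^d\setminus\{0\}$. Using \eqref{comm} on each $U_s$, we get
\begin{equation}\label{signu}
\sigma_\tau=k_\tau\nu,\qquad\tau\in E .
\end{equation}

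\textbf{3)} We show that all $m_\tau(u)$ vanish. Suppose that $m_\tau(u)\ne0$. Then $\sigma_\tau$ is not zero on the ray through $u$, so $\ip\tau u\ne0$ by \eqref{signu}. Let $I:=\{ru:0<r<1/|\ip\tau u|\}$. For any $s\in E$ we have $\sigma_s=(k_s/k_\tau)\sigma_\tau$ on $I$, and on this segment
\[
\frac{k_s(ru)}{k_\tau(ru)}=\beta_s+O(r),\qquad\beta_s:=\frac{\ip su^2}{\ip\tau u^2}.
\]
Hence $\sigma_s-\beta_sm_\tau(u)\eta_u$ has finite variation on $I$. So does $\sigma_s-m_s(u)\eta_u$, whereas $\eta_u(I)=\infty$. It follows that
\[
\beta_s\,m_\tau(u)=m_s(u)\in\Z\qquad\text{for all }s\in E .
\]
Thus $E$ lies in countably many hyperplanes, which is impossible. So every $\sigma_\tau$ is finite.

\textbf{4)} We prove \eqref{levy} by the averaging argument of the Denjoy--Luzin theorem. The Borel function $\tau\mapsto\int|k_\tau|\,d|\nu|$ is finite on $E$, by step 3 and \eqref{signu}. So it is bounded on a bounded set $E'\subset E$ of positive measure $|E'|$. By Tonelli's theorem, the function
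\[
w(x):=\int_{E'}|k_\tau(x)|\,d\tau
\]
is $|\nu|$-integrable. It is continuous and positive for $x\ne0$. It tends to $2|E'|$ at infinity by the Riemann--Lebesgue lemma. For small $x$ it is at least $\frac12\int_{E'}\ip\tau x^2d\tau$, a positive definite quadratic form. Hence $\min\{1,\|x\|^2\}$ is at most a constant times $w(x)$, and \eqref{levy} follows.

\textbf{5)} Put $P:=\psi-L_\nu$. By \eqref{DL}, \eqref{Dpsi} and \eqref{signu},
\begin{equation}\label{DP}
D_\tau P(t)=b'_\tau+i\ip t{\gamma_\tau},\qquad\tau\in E,
\end{equation}
with constants $b'_\tau$. Let $T_v$ be the shift by $v$ and $\Delta_v:=T_v-T_0$. Since $\Delta_\tau^2=T_\tau D_\tau$, the function $\Delta_\tau^2P$ is affine for $\tau\in E$. If $v=\tau-s$ with $s,\tau\in E$, then $\Delta_v=T_{-s}(\Delta_\tau-\Delta_s)$. Each term in the expansion of $(\Delta_\tau-\Delta_s)^3$ contains $\Delta_\tau^2$ or $\Delta_s^2$. So $\Delta_v^3P$ is affine, and $\Delta_v^5P=0$ for all $v$ near zero. Replacing $v$ by $\e v$, dividing by $\e^5$ and letting $\e\to0$, we get $\partial_v^5P=0$ in the sense of distributions for every $v$. Thus $P$ is a polynomial of degree at most four.

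Let $P_j$ be its homogeneous part of degree $j$. The quadratic and linear parts of $D_\tau P$ are $\partial_\tau^2P_4$ and $\partial_\tau^2P_3$. So \eqref{DP} gives
\[
\partial_\tau^2P_4(t)=0,\qquad\partial_\tau^2\operatorname{Re}P_3(t)=0,\qquad\tau\in E,\ t\in\R^d .
\]
These expressions are polynomials in $\tau$, hence they vanish for all $\tau$. Taking $\tau=t$ gives $P_4=0$ and $\operatorname{Re}P_3=0$. Since $P(0)=0$, we obtain $(iii)$ with $iC=P_3$.\quad$\Box$

\medskip
\textbf{Proof of Theorem \ref{main}.}
If $(a)$ holds, then \eqref{LK}, Theorem~\ref{general} and \eqref{DL} give $(b)$. Clearly $(b)$ implies $(c)$.

Assume $(c)$. Then $f$ has the form $(iii)$ of Theorem~\ref{general}, and $s^{-3}\Arg f(s\tau)\to C(\tau)$ by \eqref{DL}. So $C$ vanishes on a set of positive measure, that is, $C=0$. Since $\Ln f(t)=\overline{\Ln f(-t)}$, the same representation of $\Ln f$ holds with $\gamma$, $Q$, $\nu$ replaced by their complex conjugates. Averaging the two, we get \eqref{LK} with real $\gamma$, $Q$, $\nu$. Writing $Q$ as a difference of nonnegative definite matrices and $\nu=\nu^+-\nu^-$, we obtain $(a)$.

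It remains to justify the description \eqref{prob}. Let $\mu$ be the law with distribution function $F$, let $\mu_\tau(dx):=e^{i\ip\tau x}\mu(dx)$, and put
\begin{equation}\label{omega}
\omega_1:=\mu*\mu,\qquad\omega_2:=\mu_\tau*\mu_{-\tau}.
\end{equation}
The transforms of these measures are $f(t)^2$ and $f(t+\tau)f(t-\tau)$. By the symmetry of $\xi_1$ and $\xi_2$, the quantities in \eqref{prob} are the uniform norms of $S_j\varphi(x):=\int\varphi(x+y)\,\omega_j(dy)$, $j=1,2$. If $\omega_2=\omega_1*\rho$, then $\|S_2\varphi\|_\infty\leqslant|\rho|(\R^d)\|S_1\varphi\|_\infty$. Conversely, such an inequality makes $S_1\varphi\mapsto S_2\varphi(0)$ a bounded functional on a subspace of $C_0(\R^d)$. By the Hahn--Banach and Riesz theorems it is given by a finite measure $\rho$, and then $\omega_2=\omega_1*\rho$. The roles of $\omega_1$ and $\omega_2$ can be exchanged.\quad$\Box$

\medskip
\textbf{Proof of Theorem \ref{sharp}.}
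Suppose that $\psi(0)=0$, $\psi(-t)=\overline{\psi(t)}$, and $e^\psi$ is a Schwartz function on $\R$. We claim that
\[
f(t):=\exp\{-K|t|+\psi(t)\}
\]
is a characteristic function for large $K$. Indeed, $e^\psi$ is the transform of a real Schwartz function $v$ with $\int v=1$. The Cauchy density $p(x)=K/(\pi(K^2+x^2))$ satisfies
\[
\Bigl|\frac{p(x-y)}{p(x)}-1\Bigr|=\frac{|2(x-y)y+y^2|}{K^2+(x-y)^2}\leqslant\frac{|y|}K+\frac{y^2}{K^2}.
\]
Hence $p*v\geqslant p/2$ for large $K$, which proves the claim. The Cauchy law is infinitely divisible, so $R_\tau$ equals $\exp(D_\tau\psi)$ times an invertible element of $\B$.

For property 1) take $\psi(t)=-t^2+it^3$. Then $D_\tau\psi(t)=-2\tau^2+6i\tau^2t$, so every $\tau$ is admissible. But $\Arg f(t)=t^3$.

For property 4) take $\psi(t)=-t^2+iq(t)$ with $q(t)=\tanh t\cos t$. If $F$ were quasi-infinitely divisible, then $D_\pi q\in\B$ by \eqref{DL}. However, $D_\pi q(t)=\mp4\cos t+o(1)$ as $t\to\pm\infty$. This contradicts (B), applied with $x=1$ to the intervals $[0,n]$ and $[-n,0]$.

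For properties 2) and 3) we work on the torus $\TT^5=(\R/2\pi\Z)^5$, where $|\theta|$ denotes the distance from $\theta$ to zero. Put
\[
W(\theta):=\Bigl(\sum_{j=1}^5(1-\cos\theta_j)\Bigr)^{-2}.
\]
This function is comparable to $|\theta|^{-4}$, hence integrable, and its derivatives of order $j$ are $O(|\theta|^{-4-j})$. Fix $y\in\R^5$ with rationally independent coordinates. By Birkhoff's ergodic theorem there are $\theta^0\in\TT^5\setminus\R y$ and $M>0$ such that the smooth even function
\[
w(t):=W(\theta^0+ty)+W(\theta^0-ty)\quad\text{satisfies}\quad\int_0^Tw(t)\,dt\leqslant MT,\qquad T>0 .
\]
If $r=|\theta^0+ty|$, then $w\geqslant\mathrm{const}\cdot r^{-4}$ on $[t-r,t+r]$, and so $r^{-3}=O(1+|t|)$. Thus $w$ and all its derivatives grow at most polynomially. Define $V$ by $V''=w$ and $V(0)=V'(0)=0$. Then $V$ is even and $0\leqslant V(t)\leqslant Mt^2/2$. Therefore both functions
\[
\psi_\pm(t):=\pm V(t)-Mt^2
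\]
may serve as $\psi$. They give $f>0$ and $\ln f(t)=O(t^2)$.

For $\tau>0$ we have
\[
D_\tau V(t)=J(\theta^0+ty)+J(\theta^0-ty),\qquad J(\theta):=\int_{-\tau}^\tau(\tau-|s|)\,W(\theta+sy)\,ds .
\]
Now let $r$ be the distance from $\theta$ to the arc $Z:=\{sy:|s|\leqslant\tau\}$, say $r=|\theta+s_0y|$ with $|s_0|\leqslant\tau$. If $0<r\leqslant\tau/2$, the weight $\tau-|s|$ has integral at least $r^2/2$ over $[s_0-r,s_0+r]\cap[-\tau,\tau]$. Hence $J(\theta)\geqslant\mathrm{const}\cdot r^{-2}$, while the derivatives of $J$ of order $j$ are $O(r^{-4-j})$. So $e^{-J}$, extended by zero to $Z$, is infinitely differentiable on $\TT^5$, and its Fourier series converges absolutely. Thus $\exp(-D_\tau V)\in\B$. The infimum of this function is zero, because the orbit $\theta^0+\R y$ is dense. Consequently $\psi_-$ gives property 2) and $\psi_+$ gives property 3), and in both cases no $\tau\ne0$ is admissible.\quad$\Box$

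\medskip
\textbf{Proof of Theorem \ref{first}.}
Put $l_\tau(x):=e^{i\ip\tau x}-1$. Under \eqref{BV} the measure $l_\tau\nu$ is finite, and
\[
f(t+\tau)/f(t)=\exp\bigl\{i\ip\tau\gamma+\widehat{l_\tau\nu}(t)\bigr\}
\]
belongs to $\B$. Also, \eqref{BV} is a special case of \eqref{LK}.

Conversely, let $f(t+\tau)=f(t)q_\tau(t)$ with $q_\tau\in\B$ for every $\tau$. Taking $\tau=-t$, we see that $f$ has no zeros. Each $q_\tau$ is invertible, with inverse $q_{-\tau}(\,\cdot+\tau)$, and $R_\tau=q_\tau q_{-\tau}$. So $f$ has the form $(iii)$ of Theorem~\ref{general}. Put $\psi=\Ln f$. By Theorem~\ref{TBL},
\begin{equation}\label{Delta}
\psi(t+\tau)-\psi(t)=b_\tau+i\ip t{\gamma_\tau}+\int\bigl(e^{i\ip tx}-1\bigr)\sigma_\tau(dx),\qquad
\sigma_\tau=\sigma_\tau^0+\sum_um_\tau(u)\eta_u,
\end{equation}
with real $\gamma_\tau$. The integral is $o(\|t\|)$ by dominated convergence. Summing over $t=0,\tau,\ldots,(n-1)\tau$, we get $\psi(n\tau)=O(n^2)$ and $\operatorname{Re}\psi(n\tau)=o(n^2)$. The first relation gives $C=0$, so \eqref{LK} holds with real data, as in the proof of Theorem~\ref{main}. The second then gives $Q=0$.

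Applying $D_s$ to \eqref{Delta}, we find $k_sl_\tau\nu=k_s\sigma_\tau$ for all $s$. Hence $\sigma_\tau=l_\tau\nu$. Suppose that $m_\tau(u)\ne0$. Then $\ip\tau u\ne0$ and $l_s(ru)/l_\tau(ru)=\ip su/\ip\tau u+O(r)$. As in step 3 above, $m_\tau(u)\ip su/\ip\tau u$ must be an integer for every $s\in\R^d$, which is absurd. So all the measures $l_\tau\nu$ are finite. Taking for $\tau$ the coordinate vectors, we get $\int_{\|x\|\leqslant1}\|x\|\,|\nu|(dx)<\infty$. Now \eqref{LK} can be rewritten as \eqref{BV}.\quad$\Box$

\medskip
\textbf{Proof of Theorem \ref{explicit}.}
For $\theta\in\Sph$ put $h_\theta(t):=\sum_ka_k(\theta)e^{i\ip t{x_k}}$. This is a non-zero almost periodic function, and it depends continuously on $\theta$ in the uniform norm. By Dirichlet's approximation theorem there are $s_n\to\infty$ with $e^{is_n\ip\theta{x_k}}\to1$ for every $k$. Then \eqref{asym} gives
\begin{equation}\label{lim}
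h_{\pm\theta}(t)=\lim_{n\to\infty}s_n^\alpha f(t\pm s_n\theta),\qquad t\in\R^d .
\end{equation}
In particular $h_{-\theta}(-t)=\overline{h_\theta(t)}$, that is,
\begin{equation}\label{herm}
a_k(-\theta)=\overline{a_k(\theta)} .
\end{equation}

\emph{Necessity.} By Theorem~\ref{main}, for every $\tau$ there is a constant $K_\tau$ such that
\[
|f(t)|^2\leqslant K_\tau|f(t+\tau)f(t-\tau)|,\qquad t\in\R^d .
\]
By \eqref{lim} the same inequality holds for $h_\theta$, and hence for every uniform limit $h$ of shifts of $h_\theta$. If $\inf|h_\theta|=0$, then some such limit has $h(0)=0$. Taking $\tau=t$, we get $h(t)=0$ for all $t$, although $\sup|h|=\sup|h_\theta|>0$. So $\inf|h_\theta|>0$, and by compactness this holds uniformly in $\theta$. Since $f$ has no zeros, \eqref{sep} follows from \eqref{asym}.

Let $R_\tau=\hat\rho_\tau$, and let $R_{\tau,\theta}$ be the quotient \eqref{R} formed from $h_\theta$. It is almost periodic. By \eqref{asym}, $R_\tau-R_{\tau,\theta}$ tends to zero uniformly on the cubes $n^2\theta+[0,n]^d$. So, by (B), the Fourier coefficients of $R_{\tau,\theta}$ are the numbers $\rho_\tau(\{x\})$. Thus $R_{\tau,\theta}$ does not depend on $\theta$.

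Let $\ell$ be a continuous logarithm of $h_\theta/h_{\theta'}$. Then $D_\tau\ell(t)\in2\pi i\Z$ for all $t$ and $\tau$, so $D_\tau\ell=0$ by continuity. Hence $\ell$ is affine. Its real part is bounded, and therefore
\[
h_\theta(t)=b\,e^{i\ip tz}h_{\theta'}(t)\qquad\text{for some }b\ne0,\ z\in\R^d .
\]
If $\theta'$ is close to $\theta$, then $\sup|h_\theta/h_{\theta'}-1|<1$, which forces $z=0$. For $d\geqslant2$ the sphere is connected, so all $h_\theta$ are proportional. For $d=1$ take $\theta=1$ and $\theta'=-1$. By \eqref{herm}, the finite non-zero measure $\sum_k|a_k(1)|\delta_{x_k}$ equals $|b|$ times its own shift by $z$. Hence $|b|=1$ and again $z=0$. Proportionality of all $h_\theta$ means that the $a_k$ are multiples of one function.

\emph{Sufficiency.} Let $a_k=b_ka$, where we may take for $a$ one of the $a_k$. Then $a$ has no zeros and $\sum|b_k|<\infty$. Put $h(t):=\sum_kb_ke^{i\ip t{x_k}}$. By \eqref{sep} and \eqref{lim}, $\inf|h|>0$. We can write $a=e^\ell$ with $\ell$ smooth on $\Sph$. This needs justification only for $d=2$, where \eqref{herm} shows that the winding number of $a$ equals its own negative.

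Take a smooth $\zeta$ equal to $0$ for $\|t\|\leqslant1$ and to $1$ for $\|t\|\geqslant2$, and put
\[
g(t):=\exp\bigl\{\zeta(t)\bigl(\ell(t/\|t\|)-\alpha\ln\|t\|\bigr)\bigr\}.
\]
By (C), $\Ln g(\,\cdot+\tau)-\Ln g\in\A$, so $g$ divides all its shifts. Next,
\[
\frac{f(t)}{g(t)}-h(t)=\frac{\zeta(t/2)\|t\|^{-\e}}{a(t/\|t\|)}\,r(t)+\bigl(1-\zeta(t/2)\bigr)\Bigl(\frac{f(t)}{g(t)}-h(t)\Bigr).
\]
Both terms on the right belong to $\A$, by (C) and because $\A$ is an ideal. Hence $f/g\in\B$. This function has no zeros, and $\chi(f/g)=\chi(h)\ne0$ for every $\chi$ that vanishes on $\A$. By (A) it is invertible. So $f=g\cdot(f/g)$ divides all its shifts, and Theorem~\ref{first} applies.\quad$\Box$

\medskip
\textbf{Proof of Theorem \ref{CW}.}
$(a)$ The converse statement follows by projecting the identity $F*F_2=F_1$. For the direct statement we use, as in \cite{AK}, directions that separate the points of the group generated by the law.

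By regularity, the law is concentrated on a $\sigma$-compact set $X$ of packing dimension zero. The group $G$ generated by $X$ is a countable union of linear images of the products $X^n$. Packing dimension is subadditive for products, does not increase under Lipschitz maps, is countably stable, and dominates Hausdorff dimension \cite{Mattila}. So $G$ is $\sigma$-compact and has Hausdorff dimension zero.

We claim that $\pi_c(x):=\ip cx$ is injective on $G$ for almost every $c$. Fix $n$ and put $G_n:=\{x\in G:\|x\|\geqslant1/n\}$. Cover $G_n$ by balls with centres $x_j\in G_n$ and radii $r_j$, where $\sum r_j$ is arbitrarily small. If $\|c\|\leqslant n$ and $c$ is orthogonal to a point of $G_n$, then $|\ip c{x_j}|\leqslant nr_j$ for some $j$. This inequality defines a slab of width at most $2n^2r_j$. So such $c$ form a null set, and the claim follows.

Thus there is a set $E$ of positive measure such that, for $c\in E$, the map $\pi_c$ is injective on $G$ and $F_c$ is quasi-infinitely divisible. Fix $c\in E$ and form the measures \eqref{omega} with $\tau=c$. They are concentrated on $G$. Their images under $\pi_c$ have the transforms $f_c(s)^2$ and $f_c(s+1)f_c(s-1)$. By Theorem~\ref{main},
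\[
\pi_c\omega_2=\pi_c\omega_1*\rho
\]
for a finite measure $\rho$ on $\R$. Both images are concentrated on the $\sigma$-compact group $H:=\pi_c(G)$. Restricting the identity to $H$, we see that it remains true with $\rho$ replaced by its restriction to $H$.

The map $\pi_c\colon G\to H$ is a group isomorphism. It is also a Borel isomorphism, since it is a homeomorphism on each compact set. So the restricted $\rho$ lifts to a finite measure $\tilde\rho$ on $G$, and $\omega_2=\omega_1*\tilde\rho$. Exchanging $\omega_1$ and $\omega_2$, we conclude that $c$ is admissible for $f$. Finally, $\Arg f(sc)=\Arg f_c(s)=O(s^2)$ for $c\in E$. Hence condition $(c)$ of Theorem~\ref{main} holds.

$(b)$ Fix $n\geqslant3$ with $1/(n-1)<\e$. Split $\N$ into sets $N_1,\ldots,N_n$ as follows: the integers of the block $[j!,(j+1)!)$ are dealt in turn to the $n-1$ sets $N_l$ with $l\not\equiv j\pmod n$. Each $N_l$ has lower density zero and upper density at most $1/(n-1)$. The law of $\sum_{k\in N_l}\pm2^{-k}$, with independent symmetric signs, has the characteristic function
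\[
g_l(s)=\prod_{k\in N_l}\cos(2^{-k}s).
\]
For every $N$ its support is covered by $2^{|N_l\cap[1,N]|}$ intervals of length $2^{1-N}$. So this support has Hausdorff dimension zero and packing dimension at most $1/(n-1)$. Moreover,
\begin{equation}\label{prod}
g_1(s)\cdots g_n(s)=\frac{\sin s}s\in\A .
\end{equation}

Put $g(s):=\cos(Ks)\cdot\frac1n\sum_lg_l(s)$, with $K$ so large that $g(\pi/K)<-(1-1/n)$. By \eqref{prod}, $\limsup_{|s|\to\infty}|g(s)|\leqslant1-1/n$. Hence $g$ attains its minimum $-m$ at some point $s_*$, and $m>1-1/n$. The function $q(s):=2+\cos s+\cos(\sqrt2\,s)$ is positive and has infimum zero. Define
\[
f(t):=\frac{g(t_1)+m+q(t_2)}{m+5},\qquad t=(t_1,\ldots,t_d)\in\R^d .
\]
This is a positive characteristic function. The support of the law consists of finitely many points and finitely many shifted copies of the supports above, so it has the required dimensions.

We check by (A) that every $f_c$ is invertible. If $c_1=0$, then $F_c$ is discrete and $f_c\geqslant(m+1)/(m+5)$. Let $c_1\ne0$. Since $f_c>0$, we need only consider functionals $\chi$ that vanish on $\A$. By \eqref{prod}, such a $\chi$ annihilates one of the functions $g_l(c_1\,\cdot)$. Hence $|\chi(g(c_1\,\cdot))|\leqslant1-1/n<m$. Also $\chi(q(c_2\,\cdot))\geqslant0$, and so $\chi(f_c)\ne0$. Being invertible, $f_c$ divides its shifts, and $F_c$ is quasi-infinitely divisible by Theorem~\ref{first}.

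Finally, $g$ is analytic and non-constant, so $g(s_*\pm\delta)>-m$ for some $\delta>0$. Take $\tau=(\delta,0,\ldots,0)$ and $t=(s_*,t_2,0,\ldots,0)$, where $t_2$ runs over a sequence with $q(t_2)\to0$. Then $f(t)\to0$, while $f(t\pm\tau)$ stay away from zero. So $R_\tau$ is unbounded, and $F$ is not quasi-infinitely divisible.\quad$\Box$

\begin{thebibliography}{99}
\bibitem{AK} I. A. Alexeev, A. A. Khartov, \emph{A criterion and a Cram\'er--Wold device for quasi-infinite divisibility for discrete multivariate probability laws}, Electron. J. Probab. 28 (2023).
\bibitem{BK} D. Berger, M. Kutlu, \emph{Quasi-infinite divisibility of a class of distributions with discrete part}, arXiv:2204.09651.
\bibitem{BKL} D. Berger, M. Kutlu, A. Lindner, \emph{On multivariate quasi-infinitely divisible distributions}, arXiv:2101.02544.
\bibitem{BL1} D. Berger, A. Lindner, \emph{A Cram\'er--Wold device for infinite divisibility of $\Z^d$-valued distributions}, Bernoulli 28 (2022).
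\bibitem{BL2} D. Berger, A. Lindner, \emph{Invertible complex measures on Euclidean spaces}, arXiv:2506.09012.
\bibitem{dB} N. G. de Bruijn, \emph{Functions whose differences belong to a given class}, Nieuw Arch. Wiskunde 23 (1951).
\bibitem{K1} A. A. Khartov, \emph{A criterion of quasi-infinite divisibility for discrete laws}, arXiv:2112.03236.
\bibitem{K2} A. A. Khartov, \emph{Some criteria of rational-infinite divisibility for probability laws}, arXiv:2305.14524.
\bibitem{K5} A. A. Khartov, \emph{On decomposition problem for distribution functions of class $Q$}, preprint.
\bibitem{K3} A. A. Khartov, \emph{The class $Q$ and mixture distributions with dominated continuous singular parts}, Pacific J. Math. 343 (2026), no.~1; arXiv:2505.01148.
\bibitem{K4} A. A. Khartov, \emph{On necessary conditions of rational-infinite divisibility for distributions with non-zero discrete parts}, arXiv:2509.07244.
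\bibitem{LPS} A. Lindner, L. Pan, K. Sato, \emph{On quasi-infinitely divisible distributions}, Trans. Amer. Math. Soc. 370 (2018), 8483--8520.
\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.
\bibitem{Rudin} W. Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.
\bibitem{Taylor} J. L. Taylor, \emph{The cohomology of the spectrum of a measure algebra}, Acta Math. 126 (1971), 195--225.
\end{thebibliography}
\end{document}
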